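\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\def\alphab{\underline{\alpha}}
\def\betab{\underline{\beta}}
\def\chib{\underline{\chi}}
\def\chibh{\hat{\underline{\chi}}}
\def\chih{\hat{\chi}}
\def\etab{\underline{\eta}}
\def\omegab{\underline{\omega}}
\def\Hb{\underline{H}}
\def\Lb{\underline{L}}
\def\ub{\underline{u}}
\def\Ab{\underline{A}}
\def\Bb{\underline{B}}
\def\tensor{\widehat{\otimes}}
\def\D{\mathcal{D}}
\def\R{\mathcal{R}}
\def\Rb{\underline{\mathcal{R}}}
\def\Izero{\mathcal{I}_0}
\def\Fzero{\mathcal{F}_0}
\def\e{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\grad}{grad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremM}{Main Estimates}
\newtheorem*{theoremE}{Existence Theorem}
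\numberwithin{equation}{section}

\begin{document}

\title[Linear Estimates and Gravitational Collapse]{Linear Energy Estimates and Gravitational Collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the curvature estimates and the existence theorem stated by Yu \cite{Yu} for the Einstein vacuum equations with the short pulse data of Klainerman and Rodnianski \cite{KR}. The estimates close with one derivative of curvature, and none is quoted from earlier work. After a rescaling, one weighted $H^1$ norm absorbs the anomalous terms, and the propagation estimates become linear Gronwall inequalities. We also correct the statement: the flux of $\nabla_3\alphab$ is bounded if and only if a certain initial flux is bounded, and the ansatz does not control the latter.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

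\subsection{A Brief History}
By a theorem of Penrose, a vacuum space-time with a non-compact Cauchy surface is geodesically incomplete as soon as it contains a closed trapped surface. Christodoulou \cite{Ch} proved that such surfaces can be created by the evolution. His \emph{short pulse} data have shear of size $\delta^{-1/2}$ on a piece of outgoing cone of length $\delta$. Nearly all the work lies in showing that the solution survives for a time independent of $\delta$.

Klainerman and Rodnianski \cite{KR} proved this for a larger class of data, using one derivative of curvature. Their norms are adapted to a parabolic scaling, which a few \emph{anomalous} components fail to obey. Yu \cite{Yu} simplified the last part of their argument, the energy estimate for derivatives of curvature, by commuting with null directions in place of rotations. He takes from \cite{KR} the estimates for the data, the connection coefficients and the undifferentiated curvature, and then examines the anomalous error terms one at a time. His Main Estimates and Existence Theorem are the subject of this note.

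Other proofs of existence are known under different hypotheses on the data. Reiterer and Trubowitz \cite{RT} use formal expansions and a symmetric hyperbolic system. Luk and Rodnianski \cite{LR2} renormalize the curvature, for data whose angular derivatives cost no power of $\delta$. An integrates the Bianchi equations directly, in \cite{An1} with elliptic estimates for three derivatives of the connection, and in \cite{An2} with many more derivatives. Chen and Klainerman \cite{ChenK} work in a geodesic foliation. Carruth \cite{Ca} obtains existence from Rendall's local theorem by rescaling, for smoothly parametrized families of data and on some time interval independent of $\delta$. To our knowledge, none of these works gives the estimates of \cite{Yu} under the ansatz of \cite{KR}.

\subsection{Novelty of the Paper}
We prove the whole theorem, including what is needed in place of the results that \cite{Yu} quotes. The estimates use the null structure and Bianchi equations, Sobolev inequalities on a round sphere, and Gronwall's inequality. There is no Bel--Robinson tensor, no rotation field, no $L^p$ elliptic theory, and no cancellation among error terms. The only theorem we quote is local existence for smooth data, and it enters only in the final continuity argument.

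The statement in \cite{Yu} needs two corrections. Proposition \ref{necessity} shows that it is false without either of them. First, the ansatz is attributed there to \cite{KR} but is printed with one $\nabla$ missing. We use the ansatz of \cite{KR}. Second, the estimate for $\nabla_3\alphab$ in \cite[Section 4.2]{Yu} takes for granted that the flux of $\nabla_3\betab$ through the initial cone is bounded. This flux involves five angular derivatives of the shear, and the ansatz controls four. We bound all the other terms from the ansatz alone, and we show that the remaining term is bounded if and only if this initial flux is.

Several ingredients are borrowed. The rescaling is the one encoded in the norms of \cite{KR}; it is applied to the metric itself in \cite{Ca}, and anisotropic scalings are also used in \cite{RT}. The direct integration of pairs of Bianchi equations is credited to Rodnianski in \cite{Yu} and is used in \cite{Ho,LR1,An1}. The $L^4$ trace inequality appears in \cite{CK,KR}. The idea of adding curvature to a derivative of the connection, so that the sum is transported without loss, comes from \cite{CK} and is used in \cite{Ch,KR}. Our contribution is the choice of norm and bootstrap assumption that makes the estimates linear, and a single argument that handles all connection coefficients.

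\subsection{Structure of the Proof}
Put $\e=\delta^{1/2}$. After rescaling, both optical functions range over $[0,1]$ and the spheres have radius about $\e^{-1}$. The proof rests on three observations.
\begin{enumerate}
\item[1)] In the norm $[\phi]=(\e^2\|\phi\|_{L^2}^2+\|\nabla\phi\|_{L^2}^2)^{1/2}$ on a sphere, an anomalous component obeys the same bound as any other. The price is a factor $\e^{-1/2}$ in the $L^4$ Sobolev inequality.
\item[2)] We pay this price only against the Gauss curvature or a gradient of a connection coefficient. These have size $\e$ in $L^4$, so we may assume that they are at most $\e^{1/2}$. The energy estimate for curvature is then linear.
\item[3)] Up to lower order terms, the Laplacian of a curvature component is a null derivative of an angular derivative of its neighbor. Hence the Laplacian of each connection coefficient, corrected by that angular derivative, is transported without loss. This estimate is linear as well.
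\end{enumerate}
Section \ref{sec main} states the results and Section \ref{sec prelim} collects the tools. Sections \ref{sec curvature} and \ref{sec connection} close the bootstrap. The terms $\nabla_4\alpha$ and $\nabla_3\alphab$ play no part in it and are treated in Section \ref{sec anomalous}. Section \ref{sec existence} proves existence, and Section \ref{sec necessity} justifies the two corrections.

\section{Main Result}\label{sec main}

\subsection{The Double Null Foliation Framework}
All data and solutions are smooth. Let $u,\ub$ be optical functions of a vacuum metric $g$, with level sets $H_u$ and $\Hb_{\ub}$. Let $\D(u_*,\delta)$ be the region $0\le u\le u_*$, $0\le\ub\le\delta$. The sphere $S_{u,\ub}=H_u\cap\Hb_{\ub}$ has metric $\gamma$, connection $\nabla$, Laplacian $\Delta=\nabla^a\nabla_a$ and Gauss curvature $K$. Put
\[
L=-2\grad u,\quad \Lb=-2\grad\ub,\quad g(L,\Lb)=-2\Omega^{-2},\quad e_4=\Omega L,\quad e_3=\Omega\Lb.
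\]
As in \cite{KR}, $\Omega=1$ on $H_0$, and the space-time is Minkowskian for $\ub\le0$. There $\Omega=1$ and $S_{u,\ub}$ is round of radius $r_0+\ub-u$, with $r_0>1$ fixed.

Let $D$ be the connection of $g$, let $\nabla_3,\nabla_4$ be the projections of $D_3,D_4$ to the spheres, and let $e_1,e_2$ be an orthonormal frame on the spheres. Define
\begin{gather*}
\chi_{ab}=g(D_ae_4,e_b),\qquad \eta_a=-\tfrac12g(D_3e_a,e_4),\qquad \omega=-\tfrac14g(D_4e_3,e_4),\\
\alpha_{ab}=R_{a4b4},\qquad \beta_a=\tfrac12R_{a434},\qquad \rho=\tfrac14R_{4343},\qquad \sigma=\tfrac14{}^*\!R_{4343}.
\end{gather*}
\emph{Conjugation}, the exchange of $e_3$ and $e_4$, turns these into $\chib,\etab,\omegab,\alphab,-\betab,\rho,-\sigma$. A hat denotes the traceless part. For a $1$-form $\xi$ we write $(\nabla\tensor\xi)_{ab}=\nabla_a\xi_b+\nabla_b\xi_a-\gamma_{ab}\dv\xi$, ${}^*\xi_a=\epsilon_{ab}\xi_b$ and $\curl\xi=\dv{}^*\xi$.

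A product $\phi\cdot\phi'$ stands for a linear combination, with constant coefficients, of tensors formed from $\phi\otimes\phi'$ by means of $\gamma$ and the area form. A list in parentheses in such a product stands for any of its entries. We use the following standard equations and their conjugates; see \cite[Section 2.2]{Luk} for the coefficients.
\begin{gather}
\nabla_4\log\Omega=-2\omega,\qquad 2\nabla\log\Omega=\eta+\etab,\label{lapse}\\
\nabla_4\tr\chi=-\tfrac12(\tr\chi)^2-|\chih|^2-2\omega\tr\chi,\qquad \nabla_4\chih=-\alpha-(\tr\chi+2\omega)\chih,\label{chi}\\
\nabla_4\eta=-\beta+\chi\cdot(\eta,\etab),\qquad \nabla_4\omegab=\tfrac12\rho+2\omega\omegab+(\eta,\etab)\cdot(\eta,\etab),\label{eta}\\
\nabla_4\chib=\nabla\tensor\etab+(\dv\etab-K)\gamma+(\chi,\omega)\cdot\chib+\etab\cdot\etab,\label{chib}\\
\beta=-\dv\chih+\tfrac12\nabla\tr\chi+\chi\cdot(\eta,\etab),\quad \rho=-K+\chi\cdot\chib,\quad \sigma=\curl\eta+\chih\cdot\chibh.\label{constraints}
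\end{gather}

\subsection{Bianchi Pairs}
Write $(\Psi_0,\dots,\Psi_4)=(\alpha,\beta,(\rho,\sigma),\betab,\alphab)$ and $\Psi_{-1}=\Psi_5=0$, and let $\Psi$ be the whole collection. On symmetric traceless tensors we use half the usual inner product. Then the following operators are formally adjoint in pairs:
\begin{align*}
P_0\beta&=\nabla\tensor\beta, & P_0^*\alpha&=-\dv\alpha,\\
P_1(\rho,\sigma)&=\nabla\rho+{}^*\nabla\sigma, & P_1^*\beta&=(-\dv\beta,\curl\beta),\\
P_2\betab&=-(\dv\betab,\curl\betab), & P_2^*(\rho,\sigma)&=\nabla\rho-{}^*\nabla\sigma,\\
P_3\alphab&=-\dv\alphab, & P_3^*\betab&=\nabla\tensor\betab.
\end{align*}
Commuting two derivatives gives, for some constants $c_j,c_j'$,
\begin{equation}\label{square}
P_jP_j^*=-\Delta+c_jK,\qquad P_j^*P_j=-\Delta+c_j'K.
\end{equation}
The Bianchi equations are, for $0\le j\le3$,
\begin{align}
\nabla_3\Psi_j&=P_j\Psi_{j+1}+(\tr\chib,\omegab)\cdot\Psi_j+(\eta,\etab)\cdot\Psi_{j+1}+\chih\cdot\Psi_{j+2},\label{B3}\\
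\nabla_4\Psi_{j+1}&=-P_j^*\Psi_j+(\tr\chi,\omega)\cdot\Psi_{j+1}+(\eta,\etab)\cdot\Psi_j+\chibh\cdot\Psi_{j-1}.\label{B4}
\end{align}

\subsection{Short Pulse Ansatz and Scale Invariant Norms}
The free datum is $\chih$ on $H_0$. Following \cite[Section 2.1]{KR}, its size is
\begin{equation}\label{ansatz}
\begin{split}
\Izero=\delta^{\frac12}\|\chih\|_{L^\infty(H_0)}+\delta^{\frac12}\sup_{0\le\ub\le\delta}\Big(&\sum_{k=0}^2\|(\delta\nabla_4)^k\chih\|_{L^2(S_{0,\ub})}\\
&+\sum_{k=0}^1\sum_{m=0}^3\|(\delta^{\frac12}\nabla)^m(\delta\nabla_4)^k\nabla\chih\|_{L^2(S_{0,\ub})}\Big).
\end{split}
\end{equation}
In \cite{Yu} the last $\nabla\chih$ is printed as $\chih$.

The \emph{signature} $s(\phi)$ is $1$ for $\chi,\omega$, it is $\frac12$ for $\eta,\etab$, it is $0$ for $\chib,\omegab$, and it is $2-\frac j2$ for $\Psi_j$. The derivatives $\nabla_4,\nabla,\nabla_3$ raise it by $1,\frac12,0$. The scale invariant fluxes are
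\[
\|\phi\|_{H_u}^2=\delta^{2s(\phi)-3}\int_0^\delta\|\phi\|^2_{L^2(S_{u,\ub})}d\ub,\qquad
\|\phi\|_{\Hb_{\ub}}^2=\delta^{2s(\phi)-2}\int_0^{u_*}\|\phi\|^2_{L^2(S_{u,\ub})}du.
\]
These are the $L^2_{(sc)}$ norms of \cite{Yu}, and the curvature norms of that paper are, up to a factor of two,
\begin{align*}
\R&=\sup_u\Big(\delta^{\frac12}\|(\alpha,\nabla_4\alpha)\|_{H_u}+\|(\beta,\rho,\sigma,\betab)\|_{H_u}+\|\nabla(\alpha,\beta,\rho,\sigma,\betab)\|_{H_u}\Big),\\
\Rb&=\sup_{\ub}\Big(\delta^{\frac12}\|(\beta,\nabla_3\alphab)\|_{\Hb_{\ub}}+\|(\rho,\sigma,\betab,\alphab)\|_{\Hb_{\ub}}+\|\nabla(\beta,\rho,\sigma,\betab,\alphab)\|_{\Hb_{\ub}}\Big).
\end{align*}
Here the norm of a list is the sum of the norms. Let $\Rb'$ be $\Rb$ without the term $\nabla_3\alphab$. Finally let
\[
\Fzero=\delta^{\frac12}\|\nabla_3\betab\|_{H_0},
\]
a number determined by the initial data.

\subsection{Main Result}
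\begin{theoremM}
For every $I>0$ there are $\delta_0,c>0$, depending only on $I$ and $r_0$, with the following property. If $\Izero\le I$, $\delta\le\delta_0$ and $u_*\le1$, then every solution on $\D(u_*,\delta)$ satisfies
\begin{align}
\R+\Rb'&\le c,\label{main1}\\
\R+\Rb&\le c\,(1+\Fzero).\label{main2}
\end{align}
Conversely, $\Fzero\le c\,(1+\Rb)$ if $u_*=1$. If the term $k=0$, $m=4$ is added to \eqref{ansatz}, then $\Fzero\le c$ and $\R+\Rb\le c$.
\end{theoremM}

\begin{theoremE}
If $\Izero\le I$ and $\delta\le\delta_0$, then the Einstein vacuum equations have a solution with the given data on the whole of $\D(1,\delta)$. It is unique in the double null gauge.
\end{theoremE}

The second theorem needs no assumption on $\Fzero$.

\subsection{The Bootstrap Argument}
Let $\e=\delta^{1/2}$. Replace $g$ by $\delta^{-1}g$ and $\ub$ by $v=\ub/\delta$. The lapse $\Omega$ is unchanged, the null frame becomes $(\e e_1,\e e_2,e_3,\delta e_4)$, and each component $\phi$ is multiplied by $\delta^{s(\phi)}$. The new metric is vacuum, so \eqref{lapse}--\eqref{B4} still hold. \emph{From now on everything refers to the new metric.} We write $\|\cdot\|_p$ for the norm of $L^p(S_{u,v})$, regarded as a function of $(u,v)\in[0,u_*]\times[0,1]$, and we set
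\[
[\phi]^2=\e^2\|\phi\|_2^2+\|\nabla\phi\|_2^2,\qquad \nabla_u=\Omega\nabla_3,\qquad\nabla_v=\Omega\nabla_4 .
\]
Until Section \ref{sec existence}, implicit constants depend only on $I$ and $r_0$, and $\e$ is small in terms of these. The scale invariant fluxes become
\begin{equation}\label{dictionary}
\e^{-1}\Big(\int_0^1\|\phi\|_2^2\,dv\Big)^{\frac12}\quad\text{and}\quad\e^{-1}\Big(\int_0^{u_*}\|\phi\|_2^2\,du\Big)^{\frac12}.
\end{equation}
On $H_0$ the ansatz gives
\begin{equation}\label{data}
\|\chih\|_\infty+\sum_{m=1}^4\|\nabla^m\chih\|_2+\|\nabla_4\nabla\chih\|_2\lesssim\e,\qquad\sum_{k=0}^2\|\nabla_4^k\chih\|_2\lesssim1.
\end{equation}

Let $\psi$ be the collection of the quantities
\[
\psi^{(4)}\in\{\log\Omega,\ \tr\chi,\ \chih,\ \eta,\ \omegab\},\qquad
\psi^{(3)}\in\Big\{\tr\chib+\frac2{r_0-u},\ \chibh,\ \etab,\ \omega\Big\}.
\]
The sphere $S_{u,0}$ is round of radius $(r_0-u)/\e$. On it $\tr\chi$ and $K$ are constants of size $\e^2$, while $\Psi$ and the other entries of $\psi$ vanish.

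We write $p$ for any \emph{coefficient}, by which we mean a tensor that is a polynomial in $\psi$, $\Omega^{\pm1}$ and $(r_0-u)^{-1}$. We write $q$ for a coefficient that vanishes when $\psi=0$. By \eqref{lapse}, the first derivatives of $\Omega$ are coefficients. The transport equations in \eqref{lapse}--\eqref{eta} and their conjugates have the form
\begin{equation}\label{transport}
\nabla_v\psi^{(4)}=\Omega\,\ell\Psi_j+q\quad(0\le j\le2),\qquad \nabla_u\psi^{(3)}=\Omega\,\ell\Psi_j+q\quad(2\le j\le4).
\end{equation}
In each equation $\ell$ is one of the constant maps $0$, $\pm\mathrm{id}$, $(\rho,\sigma)\mapsto\frac12\rho$.

Our \textbf{bootstrap assumption} is that, for all $(u,v)\in[0,u_*]\times[0,1]$,
\begin{equation}\label{BA}
\|\psi\|_\infty\le1,\qquad\|\nabla\psi\|_4+\|K\|_4\le\e^{\frac12}.
\end{equation}
It implies
\begin{equation}\label{coefficients}
|p|\lesssim1,\qquad|q|\lesssim|\psi|,\qquad|\nabla p|\lesssim|\nabla\psi|,\qquad|\nabla^2p|\lesssim|\nabla^2\psi|+|\nabla\psi|^2.
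\end{equation}
We shall prove that
\begin{equation}\label{improved}
\|\psi\|_\infty\lesssim\e^{\frac12},\qquad\|\nabla\psi\|_4+\|K\|_4\lesssim\e,
\end{equation}
unconditionally on $H_0$, and on the whole region if \eqref{BA} holds there. By continuity in $u_*$, the assumption \eqref{BA} then holds for every solution once $\e$ is small.

\section{Preliminary Estimates}\label{sec prelim}

\subsection{Sobolev and Transport Inequalities}
The flow of $\Omega e_4$ carries $S_{u,0}$ to $S_{u,v}$ in time $v$, and $\gamma$ varies along it at the rate $2X$, where $X=\Omega\chi$. The first variation formulas for the connection, the curvature and the area of $\gamma$ give
\begin{gather}
[\nabla_v,\nabla]\phi=X\cdot\nabla\phi+\nabla X\cdot\phi,\label{commute}\\
\nabla_vK=-K\tr X+\dv\dv X-\Delta\tr X,\label{K}\\
\partial_v\int_{S_{u,v}}f=\int_{S_{u,v}}(\nabla_vf+f\tr X).\label{area}
\end{gather}
The same formulas hold for $\nabla_u$ with $\Omega\chib$ in place of $X$.

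\begin{lemma}\label{sobolev}
Suppose that $|X|\lesssim1$ on $H_u$. On each $S_{u,v}$, every tensor $\phi$ satisfies
\begin{gather}
\|\phi\|_{2k}^k\lesssim_k\|\phi\|_{2k-2}^{k-1}\,[\phi]\quad(k\ge2),\qquad\|\phi\|_\infty\lesssim\|\phi\|_4+\|\nabla\phi\|_4,\label{S1}\\
\|\phi\|_4\lesssim\e^{-\frac12}[\phi],\qquad\|\phi\|_4\lesssim\|\phi\|_2+\|\nabla\phi\|_2,\label{S2}\\
\|\nabla\phi\|_4^2\lesssim\|\phi\|_\infty\|\nabla^2\phi\|_2,\label{S3}\\
\|\nabla^2\phi\|_2^2\lesssim\|\Delta\phi\|_2^2+\|K\|_2\|\nabla\phi\|_4^2+\|K\phi\|_2^2.\label{S4}
\end{gather}
Moreover
\begin{align}
\|\phi\|_2(u,v)&\lesssim\|\phi\|_2(u,0)+\int_0^v\|\nabla_v\phi\|_2\,dv',\label{T2}\\
\|\phi\|_4^2(u,v)&\lesssim\|\phi\|_4^2(u,0)+\int_0^v[\phi]\,\|\nabla_v\phi\|_2\,dv'.\label{T4}
\end{align}
Under \eqref{BA}, the last two inequalities also hold with the roles of $u$ and $v$ exchanged.
\end{lemma}

\begin{proof}
The flow of $\Omega e_4$ makes $S_{u,v}$ uniformly bi-Lipschitz to the round sphere of radius $\e^{-1}$. So functions on it satisfy the isoperimetric inequality $\|f\|_2\lesssim\|\nabla f\|_1+\e\|f\|_1$ and Morrey's inequality. Taking $f=|\phi|^k$ and $f=|\phi|$ gives \eqref{S1}, and the case $k=2$ gives \eqref{S2}. For \eqref{S3}, integrate by parts once in $\int|\nabla\phi|^4$. For \eqref{S4}, integrate by parts twice in $\int|\nabla^2\phi|^2$; the commutators contribute $O(\int|K||\nabla\phi|^2+K^2|\phi|^2)$.

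Formula \eqref{area} with $f=|\phi|^2$ gives \eqref{T2}. With $f=|\phi|^4$, and \eqref{S1} for $k=3$, it gives
\[
\partial_v\|\phi\|_4^4\lesssim\|\phi\|_4^4+\|\phi\|_6^3\|\nabla_v\phi\|_2\lesssim\|\phi\|_4^2\big(\|\phi\|_4^2+[\phi]\|\nabla_v\phi\|_2\big).
\]
This yields \eqref{T4}. The same proofs apply in the direction $u$.
\end{proof}

\subsection{Energy Estimates Scheme}
In the next lemma $A$ and $B$ may carry extra indices, on which $P_j$ and $P_j^*$ perform no contraction.

\begin{lemma}\label{energy}
Assume \eqref{BA}. If $\nabla_uA=\Omega P_jB+F$ and $\nabla_vB=-\Omega P_j^*A+G$, then
\[
\big|\,\partial_u\|A\|_2^2+\partial_v\|B\|_2^2\,\big|\lesssim\|A\|_2^2+\|B\|_2^2+\|F\|_2^2+\|G\|_2^2.
\]
\end{lemma}

\begin{proof}
Use \eqref{area} and its conjugate. The terms with derivatives add up to
\[
2\int_{S_{u,v}}\Omega\big(\langle A,P_jB\rangle-\langle P_j^*A,B\rangle\big).
\]
After an integration by parts this is $O(\int|\nabla\Omega||A||B|)$, and $|\nabla\Omega|\lesssim1$.
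\end{proof}

\begin{lemma}\label{gronwall}
Let $a,b,h,V\ge0$ be continuous on $[0,u_*]\times[0,1]$, with $a,b$ of class $C^1$.
\begin{enumerate}
\item If $\partial_ua+\partial_vb\lesssim a+b+h$, then
\[
\sup_u\int a\,dv+\sup_v\int b\,du\lesssim\int a(0,v)\,dv+\int b(u,0)\,du+\iint h.
\]
\item If $V(u,v)\lesssim M+\int_0^uV(u',v)\,du'+\int_0^vV(u,v')\,dv'$ for a constant $M$, then $V\lesssim M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w=e^{-\lambda(u+v)}$, with $\lambda$ large in terms of the implicit constant. In (1) we have $\partial_u(wa)+\partial_v(wb)\lesssim h$, which we integrate over $[0,u]\times[0,v]$. In (2) we have $\sup wV\lesssim M+\lambda^{-1}\sup wV$.
\end{proof}

\subsection{Estimates on the Initial Cone}
\begin{lemma}\label{initial}
On every sphere of $H_0$,
\[
\|\psi\|_\infty+[\psi]+\|\nabla^2\psi\|_2+\|K\|_2+\|\nabla K\|_2+\sum_{j=0}^3[\Psi_j]\lesssim\e,\qquad\|\nabla_4\alpha\|_2\lesssim1.
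\]
In particular \eqref{improved} holds on $H_0$. If also $\|\nabla^5\chih\|_2\lesssim\e$ on $H_0$, then $\Fzero\lesssim1$.
\end{lemma}

\begin{proof}
On $H_0$ we have $\Omega=1$, $\omega=0$ and $\etab=-\eta$. Along each generator, the first equation of \eqref{chi} has source and initial value $O(\e^2)$. Its solution therefore exists for $0\le v\le1$ and is $O(\e^2)$. So Lemma \ref{sobolev} applies on $H_0$. Let
\[
N_m(\phi)=\|\phi\|_\infty+\e\|\phi\|_2+\sum_{i=1}^m\|\nabla^i\phi\|_2.
\]
To estimate $\nabla^i\phi\cdot\nabla^k\phi'$ in $L^2$ for $1\le i+k\le m$, put an undifferentiated factor in $L^\infty$ if there is one. Otherwise put both factors in $L^4$ and use the second inequality of \eqref{S2}. This gives $N_m(\phi\cdot\phi')\lesssim N_m(\phi)N_m(\phi')$. With \eqref{commute} and \eqref{T2} it also gives
\[
N_m(\phi)(v)\lesssim N_m(\phi)(0)+\int_0^v\big(N_m(\nabla_4\phi)+N_m(\chi)N_m(\phi)\big)\,dv'.
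\]
By \eqref{S1} and \eqref{S2}, $N_{m-1}(\nabla\phi)\lesssim N_m(\phi)$ for $m\ge3$.

Equation \eqref{chi} and \eqref{data} give $N_4(\tr\chi)\lesssim\e^2+\int_0^v(\e+N_4(\tr\chi))^2dv'$. Hence $N_4(\chi)\lesssim\e$ by continuity. Each remaining equation is linear in its unknown, and we take them in the following order:
\begin{align*}
N_3(\eta)+N_3(\beta)&\lesssim\e&&\text{by \eqref{eta} and \eqref{constraints}},\\
N_2(K)+\|K\|_2&\lesssim\e&&\text{by \eqref{K}},\\
N_2(\chib+\gamma/r_0)&\lesssim\e&&\text{by \eqref{chib}},\\
N_2(\rho)+N_2(\sigma)+[\betab]&\lesssim\e&&\text{by \eqref{constraints} and its conjugate},\\
N_2(\omegab)&\lesssim\e&&\text{by \eqref{eta}}.
\end{align*}
The bounds on $\alpha=-\nabla_4\chih-\tr\chi\,\chih$ follow from \eqref{data}, \eqref{commute} and \eqref{chi}.

If $\|\nabla^5\chih\|_2\lesssim\e$, every index above goes up by one, so $N_2(\betab)\lesssim\e$. Then \eqref{B4} and its gradient give $[\alphab]\lesssim\e$, and \eqref{B3} gives $\|\nabla_3\betab\|_2\lesssim1$.
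\end{proof}

\section{Energy Estimates on Angular Derivatives}\label{sec curvature}
In this section and the next we assume \eqref{BA}. Together with \eqref{S2} it gives the product estimate on which the proof depends:
\begin{equation}\label{product}
\big\|(|\nabla\psi|+|K|)\,\phi\big\|_2\lesssim\e^{\frac12}\|\phi\|_4\lesssim[\phi].
\end{equation}
Define
\[
a=\sum_{j=0}^3[\Psi_j]^2,\qquad b=\sum_{j=1}^4[\Psi_j]^2.
\]

\begin{proposition}\label{curvature}
We have $\displaystyle\sup_u\int a\,dv+\sup_v\int b\,du\lesssim\e^2$.
\end{proposition}

\begin{proof}
By \eqref{B3} and \eqref{B4}, the pair $(\e\Psi_j,\e\Psi_{j+1})$ satisfies the system of Lemma \ref{energy} with errors $\e\,p\cdot\Psi$. Differentiate the Bianchi equations, using \eqref{commute} and the fact that commuting $\nabla$ with $P_j$ or $P_j^*$ produces a term $K\cdot\Psi$. The pair $(\nabla\Psi_j,\nabla\Psi_{j+1})$ then satisfies the same system with errors
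\begin{equation}\label{errors}
p\cdot\nabla\Psi+p\cdot(\nabla\psi,K)\cdot\Psi.
\end{equation}
By \eqref{product}, all these errors are $O([\Psi])$ in $L^2(S_{u,v})$. Summing over $j$ gives
\[
\partial_ua+\partial_vb\lesssim a+b.
\]
Since $b(u,0)=0$, and $a(0,v)\lesssim\e^2$ by Lemma \ref{initial}, Lemma \ref{gronwall}(1) finishes the proof.
\end{proof}

\section{Estimates on Connection Coefficients}\label{sec connection}

\subsection{The Corrected Laplacian}
For each equation in \eqref{transport}, with its own $\ell$ and $j$, define
\[
\Theta^{(4)}=\Delta\psi^{(4)}-\ell P_j\Psi_{j+1},\qquad\Theta^{(3)}=\Delta\psi^{(3)}+\ell P_{j-1}^*\Psi_{j-1}.
\]
For example, $\chih$ gives $\Delta\chih+\nabla\tensor\beta$ and $\omegab$ gives $\Delta\omegab+\frac12\dv\betab$. The corrections involve only $\Psi_1,\Psi_2,\Psi_3$, which occur in both $a$ and $b$.

Let $E$ denote any sum of terms
\[
p\cdot\nabla^2\psi,\qquad p\cdot\nabla\psi\cdot\nabla\psi,\qquad p\cdot\nabla\Psi_i,\qquad p\cdot(\nabla\psi,K)\cdot\Psi_i
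\]
with $i\le3$, and let $\underline E$ denote such a sum with $i\ge1$. Apply $\Delta$ to \eqref{transport} and $P_j$ to \eqref{B4}. By \eqref{commute} and \eqref{square}, for $j\le2$,
\[
\nabla_v\Delta\psi^{(4)}=\Omega\,\ell\Delta\Psi_j+E,\qquad
\nabla_vP_j\Psi_{j+1}=-\Omega P_jP_j^*\Psi_j+E=\Omega\Delta\Psi_j+E.
\]
In the same way, using \eqref{B3}, for $j\ge2$,
\[
\nabla_u\Delta\psi^{(3)}=\Omega\,\ell\Delta\Psi_j+\underline E,\qquad
\nabla_uP_{j-1}^*\Psi_{j-1}=-\Omega\Delta\Psi_j+\underline E.
\]
The second derivatives of curvature drop out, and we obtain
\begin{equation}\label{Theta}
\nabla_v\Theta^{(4)}=E,\qquad\nabla_u\Theta^{(3)}=\underline E.
\end{equation}

\subsection{End of the Bootstrap Argument}
\begin{proposition}\label{connection}
On every sphere $[\psi]\lesssim\e$, and \eqref{improved} holds.
\end{proposition}

\begin{proof}
Let $V=[\psi]+\|K\|_2+\|\Theta\|_2$, where $\Theta$ is the collection of all $\Theta^{(3)}$ and $\Theta^{(4)}$. Since $|\psi|\le1$, \eqref{S3} and \eqref{S4} give $\|\nabla^2\psi\|_2^2\lesssim\|\Delta\psi\|_2^2+\|K\|_2\|\nabla^2\psi\|_2+\|K\|_2^2$. Hence
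\begin{equation}\label{elliptic}
\|\nabla\psi\|_4^2\lesssim\|\nabla^2\psi\|_2\lesssim\|\Delta\psi\|_2+\|K\|_2\lesssim V+\min(a,b)^{\frac12}.
\end{equation}
Now consider \eqref{transport}, its gradient, \eqref{K} and \eqref{Theta}. By \eqref{coefficients}, \eqref{product} and \eqref{elliptic},
\begin{equation}\label{sources}
\begin{split}
\big\|\nabla_v(\e\psi^{(4)},\nabla\psi^{(4)},\Theta^{(4)},K)\big\|_2&\lesssim V+a^{\frac12},\\
\big\|\nabla_u(\e\psi^{(3)},\nabla\psi^{(3)},\Theta^{(3)})\big\|_2&\lesssim V+b^{\frac12}.
\end{split}
\end{equation}
We have $V\lesssim\e$ on $\Hb_0$, and also on $H_0$ by Lemma \ref{initial}. So \eqref{T2} and Proposition \ref{curvature} give
\[
V(u,v)\lesssim\e+\int_0^uV(u',v)\,du'+\int_0^vV(u,v')\,dv'.
\]
By Lemma \ref{gronwall}(2), $V\lesssim\e$.

By \eqref{constraints}, $|\nabla K|\lesssim|\nabla\rho|+|\nabla\psi|$. Thus, if $\phi$ is $K$ or $\nabla\psi^{(4)}$, then \eqref{elliptic} and \eqref{sources} give $[\phi]+\|\nabla_v\phi\|_2\lesssim\e+a^{1/2}$. By \eqref{T4},
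\[
\|\phi\|_4^2\lesssim\e^2+\int_0^1(\e^2+a)\,dv\lesssim\e^2.
\]
For $\phi=\nabla\psi^{(3)}$ we integrate in $u$ from $H_0$, with $b$ in place of $a$. Finally, $\|\psi\|_\infty\lesssim\e^{-1/2}[\psi]+\|\nabla\psi\|_4\lesssim\e^{1/2}$ by \eqref{S1} and \eqref{S2}.
\end{proof}

The bootstrap is closed, so Propositions \ref{curvature} and \ref{connection} hold unconditionally.

\subsection{Undifferentiated Curvature}
Let $y=\sum_{j=1}^4\|\Psi_j\|_2$. By \eqref{S2}, $\|\psi\cdot\alpha\|_2\lesssim\e^{-1}[\psi][\alpha]\lesssim[\alpha]$. Hence \eqref{B4} gives $\|\nabla_v\Psi_{j+1}\|_2\lesssim a^{1/2}+y$ for $0\le j\le3$. Since $y(u,0)=0$, \eqref{T2} and Gronwall's inequality give
\begin{equation}\label{zero order}
\|(\beta,\rho,\sigma,\betab,\alphab)\|_2\lesssim\e.
\end{equation}
In view of \eqref{dictionary}, this and Proposition \ref{curvature} bound every term of $\R+\Rb$ except $\nabla_4\alpha$ and $\nabla_3\alphab$.

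\section{Anomalous Estimates}\label{sec anomalous}
Let $h=\|\Psi\|_2^2+\|\nabla\Psi\|_2^2$. By Proposition \ref{curvature}, $\iint h\lesssim1$.

\subsection{Estimates on $\nabla_4\alpha$}
Put $A=\nabla_v\alpha$, $B=-\Omega P_0^*\alpha$ and $\mu=1+|\nabla\psi|+|K|$. We claim that
\begin{equation}\label{pair}
\begin{gathered}
\nabla_uA=\Omega P_0B+F,\qquad\nabla_vB=-\Omega P_0^*A+G,\\
|F|+|G|\lesssim|A|+|\nabla\Psi|+\mu|\Psi|.
\end{gathered}
\end{equation}
The equation for $B$ is immediate from \eqref{commute}. For the other, we apply $\nabla_v$ to
\[
\nabla_u\alpha=\Omega P_0\beta+\Omega\big((\tr\chib,\omegab)\cdot\alpha+(\eta,\etab)\cdot\beta+\chih\cdot\Psi_2\big).
\]
Note that $|\Psi_1|+|\Psi_2|+|\Psi_3|\lesssim\mu$, by \eqref{constraints} and its conjugate. There are three things to check.
\begin{itemize}
\item The bracket $[\Omega e_3,\Omega e_4]$ is a multiple of $\Omega^2(\eta-\etab)$, and the curvature of the projected connection in the plane of $e_3,e_4$ is a combination of $\sigma$ and $\eta\cdot\etab$. So $[\nabla_u,\nabla_v]\alpha=O(|\nabla\alpha|+\mu|\alpha|)$.
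\item By \eqref{B4}, $\nabla_v\beta=B+p\cdot\Psi$. So $\nabla_v(\Omega P_0\beta)=\Omega P_0B+O(|\nabla\Psi|+\mu|\Psi|)$.
\item In the products, $\nabla_v\beta$ and $\nabla_v\Psi_2$ are $O(|\nabla\Psi|+|\Psi|)$. The $\nabla_v$ derivatives of $\Omega$, $\tr\chib$, $\omegab$, $\eta$ and $\etab=2\nabla\log\Omega-\eta$ are $O(\mu)$, by \eqref{lapse}, \eqref{eta} and \eqref{chib}. Lastly, $\nabla_v\chih=O(1+|\alpha|)$ multiplies only $\Psi_2$, which gives $O(\mu|\Psi|)$.
\end{itemize}
This proves \eqref{pair}. By Lemma \ref{energy}, \eqref{product} and $\|B\|_2^2\lesssim h$,
\[
\big|\,\partial_u\|A\|_2^2+\partial_v\|B\|_2^2\,\big|\lesssim\|A\|_2^2+h.
\]
We have $B=0$ on $\Hb_0$, and $\|A\|_2\lesssim1$ on $H_0$ by Lemma \ref{initial}. So Lemma \ref{gronwall}(1) gives $\sup_u\int\|\nabla_4\alpha\|_2^2\,dv\lesssim1$. This completes the proof of \eqref{main1}.

\subsection{Estimates on $\nabla_3\underline{\alpha}$}
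The derivation of \eqref{pair} used only the equations and the boundedness of $\Omega^{\pm1}$ and the connection coefficients, so it can be conjugated. With $\Ab=\nabla_u\alphab$ and $\Bb=\Omega P_3\alphab$ we obtain
\begin{equation}\label{two sided}
\big|\,\partial_u\|\Bb\|_2^2+\partial_v\|\Ab\|_2^2\,\big|\lesssim\|\Ab\|_2^2+h,\qquad\|\Bb\|_2^2\lesssim h.
\end{equation}
Here $\Ab=0$ on $\Hb_0$. By \eqref{B3} and \eqref{zero order}, the number $\big(\int\|\Bb\|_2^2(0,v)\,dv\big)^{1/2}$ differs from $\Fzero$ by $O(\e)$. Lemma \ref{gronwall}(1) now gives $\sup_v\int\|\Ab\|_2^2\,du\lesssim1+\Fzero^2$, which proves \eqref{main2}.

For the converse let $u_*=1$. Multiply \eqref{two sided} by $1-u$ and integrate over the unit square. An integration by parts in $u$ gives
\[
\int_0^1\|\Bb\|_2^2(0,v)\,dv\lesssim\sup_v\int_0^1\|\Ab\|_2^2\,du+\iint h\lesssim\Rb^2+1.
\]
The last assertion of the \textbf{Main Estimates} follows from the last assertion of Lemma \ref{initial}. This completes their proof.\qed

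\section{Proof of the Existence Theorem}\label{sec existence}
We quote Luk's local existence theorem \cite[Theorem 2]{Luk}. \emph{Suppose that smooth characteristic data, with $\Omega=1$, satisfy the constraint equations on $H_0\cap\{0\le v\le1\}$ and on $\Hb_0$. Then for some $\tau>0$ they have a smooth vacuum development on $\{0\le u\le\tau,\ 0\le v\le1\}$, unique in double null coordinates.} We need no lower bound on $\tau$.

By Lemma \ref{initial} the theorem applies to our data. Suppose that the solution exists for $0\le u<u_*$, where $u_*\le1$. We show that it extends smoothly to $u=u_*$. Constants may now depend on $\delta$, on the data and on the order of differentiation, but not on $(u,v)$.

\subsection{Angular Derivatives}
Let $Z=(\nabla\psi,\Psi)$ and $\|Z\|_{H^n}=\sum_{i\le n}\|\nabla^iZ\|_2$. Then $\|Z\|_2\lesssim1$, by Proposition \ref{connection}, by \eqref{zero order}, and by integrating \eqref{B3} for $\alpha$. Let $W_n$ denote any sum of terms $p\cdot\nabla^{i_1}Z\cdots\nabla^{i_k}Z$ with $k\ge0$ and $\sum_l(i_l+1)\le n$. Thus $\nabla W_n=W_{n+1}$ and $K=W_1$, while \eqref{errors}, $\Theta$, $E$ and $\underline E$ are of type $W_2$. We claim that
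\begin{equation}\label{tame}
\|W_{n+1}\|_2\lesssim1+\|Z\|_{H^n}.
\end{equation}
This is clear for terms with $k\le1$. Integration by parts gives the interpolation inequality $\|Z\|_{H^i}\lesssim\|Z\|_2^{1-i/n}\|Z\|_{H^n}^{i/n}$, and iterating \eqref{S1} gives $\|\phi\|_{2k}^k\lesssim\|\phi\|_2[\phi]^{k-1}$. For $k\ge2$ each factor therefore satisfies
\[
\|\nabla^{i_l}Z\|_{2k}\lesssim\|Z\|_{H^n}^{(i_l+1-1/k)/n}.
\]
The exponents add up to at most $1$, so H\"older's inequality proves \eqref{tame}.

Let $n\ge2$. Apply \eqref{S4} to $\phi=\nabla^{n-1}\psi$. We have $\Delta\phi=\nabla^{n-1}\Delta\psi+W_n$, $K\phi=W_n$ and $\|\nabla\phi\|_4^2\lesssim\|Z\|_{H^{n-1}}\|Z\|_{H^n}$. After absorbing $\|Z\|_{H^{n-1}}$ by interpolation, we get
\[
\|Z\|_{H^n}\lesssim1+\|\nabla^n\Psi\|_2+\|\nabla^{n-1}\Theta\|_2.
\]
The pairs $(\nabla^n\Psi_j,\nabla^n\Psi_{j+1})$ satisfy the system of Lemma \ref{energy} with errors $W_{n+1}$. By \eqref{Theta}, $\nabla_v\nabla^{n-1}\Theta^{(4)}$ and $\nabla_u\nabla^{n-1}\Theta^{(3)}$ are also of type $W_{n+1}$. Hence $\partial_ua_n+\partial_vb_n\lesssim1+a_n+b_n$, where
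\[
a_n=\sum_{j\le3}\|\nabla^n\Psi_j\|_2^2+\sum\|\nabla^{n-1}\Theta^{(3)}\|_2^2,\qquad
b_n=\sum_{j\ge1}\|\nabla^n\Psi_j\|_2^2+\sum\|\nabla^{n-1}\Theta^{(4)}\|_2^2.
\]
By Lemma \ref{gronwall}(1), $\int a_n\,dv$ and $\int b_n\,du$ are bounded. Each component of $\nabla^{n-1}Z$ has either a $\nabla_v$ derivative of the form $p\cdot\nabla^n\Psi_j+W_n$ with $j\le3$, or a $\nabla_u$ derivative of this form with $j\ge1$. So \eqref{T2}, \eqref{tame} and Lemma \ref{gronwall}(2) bound $\|Z\|_{H^{n-1}}$ on every sphere. Since $n$ is arbitrary, all angular derivatives of $\psi$ and $\Psi$ are bounded pointwise.

\subsection{Null Derivatives}
Suppose that all derivatives of $\psi$ and $\Psi$ containing fewer than $k$ null directions are bounded, and consider a derivative containing $k$ of them. Reordering it produces bounded errors. If one of its directions is a direction in which the unknown has an equation in \eqref{B3}, \eqref{B4} or \eqref{transport}, that equation bounds it.

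There remain $\nabla^m\nabla_v^k(\psi^{(3)},\alpha)$ and $\nabla^m\nabla_u^k(\psi^{(4)},\alphab)$. Apply $\nabla^m\nabla_v^k$ to the $\nabla_u$ equations for $(\psi^{(3)},\alpha)$. The only differentiated unknown on their right sides is $\beta$, which has just been dealt with. By induction on $m$, we obtain linear ordinary differential equations along the generators of $\Hb_v$, with bounded coefficients, sources and initial values. So their solutions are bounded. The other family is treated in the same way along $H_u$.

\subsection{Conclusion}
Choose coordinates with $\Omega e_4=\partial_v$ and $\Omega e_3=\partial_u+Y$, where $Y$ is tangent to the spheres and vanishes on $\Hb_0$. Then $\partial_v\gamma=2X$, the $\partial_v$ derivative of the Christoffel symbols of $\gamma$ is linear in $\nabla X$, and $\partial_vY$ is a multiple of $\Omega^2(\eta-\etab)$. Integrating in $v$, we find that $\Omega,\gamma,Y$ are bounded with all their coordinate derivatives. Also $\Omega$ and $\gamma$ stay non-degenerate. So the solution extends smoothly to $u=u_*$.

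If $u_*<1$, apply the local theorem to $H_{u_*}\cup\Hb_0$. For this purpose use on $H_{u_*}$ the affine parameter that runs from $0$ on $S_{u_*,0}$ to $1$ on $S_{u_*,1}$, and on $\Hb_0$ the matching affine parameter. In the new region, continue $u$ and $v$ along the null geodesics normal to the spheres $S_{u,0}$ and $S_{u_*,v}$. By compactness this gives a regular double null foliation for a short range of $u$. The two solutions join smoothly, because the equations determine all transversal derivatives on $H_{u_*}$ from the data on $H_{u_*}\cup\Hb_0$. Hence the solution exists up to $u=1$. Uniqueness follows from local uniqueness.\qed

\section{Necessity of the Corrections}\label{sec necessity}
This section is not used in the proofs above.

\begin{proposition}\label{necessity}
Fix a small $\delta$.
\begin{enumerate}
\item There is a sequence of data along which the norm printed in \cite{Yu}, namely \eqref{ansatz} with $\chih$ in place of $\nabla\chih$, tends to $0$, while $\|\nabla\betab\|_{H_0}\to\infty$.
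\item There is a sequence of data with $\Izero\to0$ and $\Fzero\to\infty$. The corresponding solutions on $\D(1,\delta)$ have $\Rb\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $N=3$ for (1) and $N=4$ for (2). Let $\mathring\gamma$ be the metric of $S_{0,0}$, and let $\xi\ne0$ be a symmetric traceless tensor supported in a chart $(\theta^1,\theta^2)$. Let $f(v)\not\equiv0$ vanish near $v=0$. For large $\lambda$, prescribe the conformal class of $\gamma$ on $H_0$ to be that of
\[
\mathring\gamma\exp\big(\lambda^{-N-\frac12}f(v)\cos(\lambda\theta^1)\,\xi\big).
\]
The conformal factor is determined by the first equation of \eqref{chi}.

Write $\phi=O_s$ if $|\partial_v^l\partial_\theta^k\phi|\lesssim_{k,l}\lambda^{s+k-N-1/2}$ for all $k,l$. Thus $O_s\cdot O_{s'}=O_{s'-1}$ whenever $s\le2$. Integrate the equations on $H_0$ in the order used in Lemma \ref{initial}. The differences from the Minkowski values are $O_{-1}$ for $\tr\chi$, $O_0$ for $\gamma$ and $\chih$, $O_1$ for $\eta$, and $O_2$ for $K$, $\chib$ and $\omegab$. In particular, every derivative of $\chih$ containing at most $N$ angular directions tends to $0$ uniformly. This gives the assertions about the norms of the data.

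Let $r=r_0+\delta v$, and let $\mathring P_j^*$ be the operator $P_j^*$ of $\mathring\gamma$. We claim that
\[
\Psi_j=\lambda^{j-N-\frac12}f_j(v)\cos\big(\lambda\theta^1+\tfrac{j\pi}2\big)\,\xi_j(\theta)+O_{j-1},\qquad f_j\not\equiv0,\quad\xi_j\not\equiv0.
\]
For $j=0$ this follows from \eqref{chi}, with $\xi_0=\xi$ and $f_0$ a nonzero multiple of $(r^2f')'$. Suppose that it holds up to $j$. Then \eqref{B4} shows first that $\Psi_{j+1}=O_{j+1}$, and then that, in coordinates,
\[
\partial_v(r^{\kappa}\Psi_{j+1})=-C\,r^{\kappa'}\mathring P_j^*\Psi_j+O_j
\]
for some constants $\kappa,\kappa'$ and $C>0$. So $f_{j+1}=-Cr^{-\kappa}\int_0^vr^{\kappa'}f_j\,dv'\not\equiv0$, and $\xi_{j+1}$ is the image of $\xi_j$ under the symbol of $\mathring P_j^*$ at $d\theta^1$. By \eqref{square}, the symbols of all $P_j$ and $P_j^*$ are injective. This proves the claim.

For $N=3$, the flux of $\nabla\betab$ through $H_0$ therefore grows like $\lambda^{1/2}$. For $N=4$, so does that of $\nabla_3\betab=P_3\alphab+O_3$. In the latter case the solutions exist on $\D(1,\delta)$ by the Existence Theorem, and $\Rb\to\infty$ by the converse part of the Main Estimates.
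\end{proof}

\end{document}
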